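\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CK}{{\mathcal C}_K}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The stress field and the duality gap]{A short proof of the Sobolev regularity \\ of the stress field \\ for quasiuniformly convex integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}

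\begin{document}

\begin{abstract}
Guarnotta and Mosconi proved that, for minimizers solving $\Div(DF(Du))=f\in L^2$, the stress field $DF(Du)$ is locally in $W^{1,2}$ as soon as the eigenvalues of $D^2F$ have bounded ratio. We give a short, self-contained proof. The minimizer and its stress field are mollified together and used as data for strongly elliptic problems, whose stress fields converge in $L^1$ by a single convexity inequality. The argument needs neither the theory of quasiconformal maps nor Lipschitz or Schauder estimates.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

Let $\Omega\subseteq\R^N$ be open, $N\ge 2$, and let $F\in C^1(\R^N)$ be convex. This note concerns the local minimizers of
\begin{equation}\label{defJ}
J(w,\Omega)=\int_\Omega F(Dw)+f\,w\,dx
\end{equation}
and their stress field $V=DF(Du)$, which formally satisfies $\Div V=f$. The question is whether square integrability of the divergence of $V$ forces that of all its first derivatives.

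If $D^2F$ is bounded and uniformly positive definite, the answer is positive by the method of difference quotients. For the $p$-Laplacian the problem was studied by Lou \cite{L}, and Cianchi and Maz'ya \cite{CM} solved it for operators of the form $\Div(a(|Du|)\,Du)$. Guarnotta and Mosconi \cite{GM} then showed that radial symmetry is irrelevant: it is enough that $F$ belongs to the following class, which goes back to Kovalev and Maldonado \cite{KoMa}.

\begin{definition}\label{defquc}
Let $K\ge 1$. A convex, non-affine function $F\in C^1(\R^N)\cap W^{2,1}_{\rm loc}(\R^N)$ is \emph{$K$-quasiuniformly convex} ($K$-q.\,u.\,c.) if
\[
\lambda_{\max}(D^2F)\le K\,\lambda_{\min}(D^2F)\qquad\text{a.\,e.\ in $\R^N$}.
\]
\end{definition}

The result of \cite{GM} was refined, for $f=0$, by Marino and Mosconi \cite{MM}, who went on to prove that minimizers are then locally Lipschitz. More recently De Filippis, Kuusi and Mingione \cite{DKM} obtained the $W^{1,2}$ estimate, and a Calder\'on--Zygmund theory built on it, for vector fields that need not be gradients. They assume bounds of $p$-Laplacian type, which a q.\,u.\,c.\ integrand need not satisfy.

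The a priori estimate behind the theorem of \cite{GM} is elementary. Most of the work there goes into approximating the minimizer, and into growth bounds for $F$ which, as in \cite{MM}, are drawn from the theory of quasiconformal maps. Our purpose is to make these parts elementary too.

\subsection{Main result}
For $f\in L^2_{\rm loc}(\Omega)$, we call $u\in W^{1,1}_{\rm loc}(\Omega)$ a \emph{local minimizer} of $J$ if $F(Du)\in L^1_{\rm loc}(\Omega)$ and
\begin{equation}\label{defmin}
\int_B F(Du+D\varphi)-F(Du)+f\,\varphi\,dx\ge 0
\end{equation}
for every ball $B\Subset\Omega$ and every $\varphi\in C^\infty_c(B)$.

\begin{theorem}\label{main}
Let $F$ be $K$-q.\,u.\,c., $f\in L^2_{\rm loc}(\Omega)$, and let $u$ be a local minimizer of $J$. Then $V=DF(Du)$ belongs to $W^{1,2}_{\rm loc}(\Omega;\R^N)$ and $\Div V=f$. Moreover, for all $B_{2R}\Subset\Omega$ and $\theta\in(0,2]$,
\begin{equation}\label{est1}
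\|V\|_{W^{1,2}(B_R)}\le C\,\Big(\|f\|_{L^2(B_{2R})}+\|V\|_{L^\theta(B_{2R})}\Big)
\end{equation}
with $C=C(K,N,R,\theta)$, and
\begin{equation}\label{est2}
\|V\|_{W^{1,2}(B_R)}\le C'\,\Big(1+\|f\|_{L^2(B_{2R})}+\|F(Du)\|_{L^1(B_{2R})}^{K/(K+1)}\Big)
\end{equation}
with $C'=C'(K,N,R,F)$.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{GM} (Theorems 1.2 and 3.3 in the arXiv version). Let us compare the statements.
\begin{itemize}
\item \emph{Assumptions.} In \cite{GM} one also asks that $u\in W^{1,p}_{\rm loc}(\Omega)$ and $f\in W^{-1,p'}(\Omega)$ for $p=1+1/K$, that $u$ is minimal under all variations in $W^{1,p}_0(B)$, and that $B_{4R}\subseteq\Omega$. None of this is needed here.
\item \emph{Exponents.} The energy appears in \cite{GM} with the powers $K$ and $K^2/(K+1)$. Neither is smaller than $K/(K+1)$, so both estimates follow from \eqref{est2}.
\item \emph{Constants.} The dependence of $C'$ on $F$ is not displayed in \cite{GM}, but it enters the proof given there through the growth bounds. It cannot be removed unless $F$ is normalized; see Example \ref{ex}.
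\end{itemize}
\end{remark}

\subsection{Outline of the proof}
For strongly elliptic integrands we prove \eqref{est1} following the idea of \cite{GM}: the matrix $DV$ is the product of two symmetric matrices, the first of which is positive definite with eigenvalue ratio at most $K$. We use this in the form $|DV|_2^2\le K\,\Tr(DV\,DV)$, which is found in \cite{MM}. To lower the exponent on the right-hand side to $\theta$, the familiar device of taking a high power of the cut-off function replaces the iteration in \cite{CM,GM}.

\medskip

The new part is the approximation. In \cite{GM} the regularized problems are solved among Lipschitz functions through the bounded slope condition. A Lavrentiev gap is then excluded, the parameters are tuned by the Lipschitz bound of \cite{BB}, and classical regularity theory gives $C^2$ solutions. Finally, the limit is identified through weak compactness, strict convexity, and the convergence of the inverse gradient maps.

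We bypass all these steps by looking at the gap in Young's inequality,
\[
\Gamma_F(z,\xi)=F(z)+F^*(\xi)-(z,\xi)\ge 0,
\]
which vanishes at $(Du,V)$. Mollification preserves both linear constraints on this pair, namely that $Du$ is a gradient and that $V$ has prescribed divergence. Let $u_n$, $V_n$ be the mollified data. For a strongly elliptic $G$, solve
\[
\Div DG(Dv)=\Div V_n\quad\text{in $B$},\qquad v=u_n\quad\text{on $\partial B$}.
\]
Convexity alone gives, for every $t>0$,
\begin{equation}\label{key}
\int_B|DG(Dv)-V_n|\,dx\le\frac1t\int_B\max_{|h|\le t}\Gamma_G(Du_n+h,V_n)\,dx.
\end{equation}
The right-hand side does not involve $v$. It tends to zero if we let $G$ approach $F$, then $n\to\infty$, then $t\to0$, simply because $F$ is differentiable. Thus the approximate stress fields converge strongly to $V$, and we never need to study the convergence of the approximate solutions.

Estimating errors by the duality gap is the hypercircle method of Prager and Synge \cite{PS}, developed for convex functionals in \cite{R,BK}. The pointwise inequality behind \eqref{key} is the comparison between the functions of Fitzpatrick and Fenchel \cite{Fi}. Convex duality has also been used to analyze regularized variational problems in \cite{CKP,KK}. To our knowledge, the present use of \eqref{key} is new.

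\medskip

To pass to the limit in \eqref{key} we need $F$ to be comparable to a radial doubling function. This fact is known \cite{KoMa,K,MM}. We prove it directly, by differentiating $F$ along logarithmic spirals and averaging it over spheres.

\subsection{Structure of the paper}
Section \ref{prel} lists the textbook facts we use and establishes two properties of q.\,u.\,c.\ functions. Section \ref{smooth} deals with strongly elliptic integrands, Section \ref{locmin} proves Theorem \ref{main}, and Section \ref{examples} tests the form of \eqref{est2}.

\medskip

\noindent{\bf Notations:}
\begin{itemize}
\item[-] $(\cdot,\cdot)$ is the scalar product of $\R^N$ and $|\cdot|_2$ the Frobenius norm of a matrix. The balls $B_R$ and $B_{2R}$ are concentric.
\item[-] $\rho_\delta$ is a standard non-negative radial mollifier supported in $\{|x|\le\delta\}$.
\item[-] $\|g\|_{L^\theta}=(\int|g|^\theta)^{1/\theta}$ also when $0<\theta<1$. We write $\|g\|_m$ for $\|g\|_{L^m(\R^N)}$.
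\end{itemize}

\section{Preliminaries}\label{prel}

\subsection{Classical tools}
We call $G\in C^\infty(\R^N)$ \emph{strongly elliptic} if $\lambda I\le D^2G\le\Lambda I$ for some constants $0<\lambda\le\Lambda$. The only regularity theorem we use is the one given by difference quotients \cite[Section 8.3.1, Theorem 1]{E}: \emph{if $G$ is strongly elliptic, $g\in L^2(B)$, and $v\in W^{1,2}(B)$ is a weak solution of $\Div DG(Dv)=g$, then $v\in W^{2,2}_{\rm loc}(B)$.}

If $G\in C^1(\R^N)$ is convex and superlinear, its conjugate $G^*(\xi)=\sup_z\{(z,\xi)-G(z)\}$ is finite and convex, hence continuous, and $G^{**}=G$. The function
\[
\Gamma_G(z,\xi)=G(z)+G^*(\xi)-(z,\xi)
\]
is non-negative and vanishes when $\xi=DG(z)$. If $G$ is smooth and $D^2G\ge\lambda I$ with $\lambda>0$, then $DG$ is a diffeomorphism of $\R^N$ with inverse $DG^*$, so that
\begin{equation}\label{inv}
D^2G^*(DG(z))=D^2G(z)^{-1}.
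\end{equation}

\subsection{Quasiuniform convexity}
Let $\CK$ be the set of symmetric matrices $P\ge0$ with $\lambda_{\max}(P)\le K\,\lambda_{\min}(P)$. Equivalently, $0\le(Pe,e)\le K\,(Pe',e')$ for all unit vectors $e,e'$. Thus $\CK$ is a closed convex cone. It contains $I$, is invariant under orthogonal conjugation, and contains the inverse of each of its non-zero elements. In particular, if $F$ is $K$-q.\,u.\,c., then
\begin{equation}\label{moll}
D^2(F*\rho_\delta)=(D^2F)*\rho_\delta\in\CK\qquad\text{everywhere}.
\end{equation}

\begin{proposition}[Growth]\label{growth}
Let $F$ be $K$-q.\,u.\,c.\ and set $M(r)=\max_{|w|\le r}F(w)$. Then $F$ is superlinear and there is $C=C(K,F)$ such that, for all $z\in\R^N$,
\begin{gather}
M(2|z|+1)+(1+|z|)\,|DF(z)|\le C\,(1+|F(z)|),\label{g1}\\
|DF(z)|\le C\,(1+|F(z)|)^{K/(K+1)}.\label{g2}
\end{gather}
\end{proposition}

\begin{proof}
Let $F_0(z)=F(z)-F(0)-(DF(0),z)\ge 0$, and let $\phi(r)$ be the mean of $F_0$ on $\{|z|=r\}$. Set $p=1+1/K$, $q=1+K$ and $L=e^{\pi K}$. We claim that
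\begin{itemize}
\item[(i)] $F_0(z)\le F_0(w)$ whenever $L\,|z|\le|w|$;
\item[(ii)] $\phi(r)/r^p$ is non-decreasing and $\phi(r)/r^q$ is non-increasing.
\end{itemize}
Since $F*\rho_\delta\to F$ in $C^1_{\rm loc}$, by \eqref{moll} it suffices to prove the claims for smooth $F$.

For (i), write $DF_0(y)=P\,y$ with $P=\int_0^1D^2F(ty)\,dt\in\CK$, which gives
\[
|y|\,|DF_0(y)|\le K\,(DF_0(y),y).
\]
We may assume $z\ne0$. Identify a plane through $0,z,w$ with $\mathbb C$, so that $w=e^{a+ib}z$ with $a\ge\pi K$ and $|b|\le\pi$. Along the spiral $y(t)=e^{t(a+ib)}z$, $0\le t\le 1$,
\[
\frac{d}{dt}F_0(y)=a\,(DF_0(y),y)+b\,(DF_0(y),iy)\ge\Big(\frac aK-\pi\Big)\,|y|\,|DF_0(y)|\ge0.
\]

For (ii), note that $\phi(|z|)$ is the average of $F_0(Qz)$ over all orthogonal matrices $Q$, so its Hessian lies in $\CK$. The eigenvalues of this Hessian are $\phi''(r)$ and $\phi'(r)/r$, whence $\phi'/K\le r\,\phi''\le K\,\phi'$. Integrating from $0$ to $r$ we get $p\,\phi\le r\,\phi'\le q\,\phi$, which is (ii).

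Averaging (i) over spheres and using (ii), we find
\begin{equation}\label{radial}
L^{-q}\,\phi(|z|)\le\phi(|z|/L)\le F_0(z)\le\phi(L\,|z|)\le L^q\,\phi(|z|).
\end{equation}
As $F$ is not affine, $\phi\not\equiv0$. So (ii) gives $\phi(1)>0$ and $\phi(1)\,r^p\le\phi(r)\le\phi(1)\,r^q$ for $r\ge1$. Therefore $F$ is superlinear, and $1+|F(z)|$ is comparable to $1+\phi(|z|)$ on $\R^N$. Since $\phi$ is increasing and $\phi(3r)\le3^q\phi(r)$, the bound on $M(2|z|+1)$ in \eqref{g1} follows. The bound on $DF$ is a consequence of it, because convexity gives
\[
(1+|z|)\,|DF(z)|\le M(2|z|+1)-F(z).
\]
Finally, \eqref{g2} follows from \eqref{g1} and $1+|F(z)|\le C\,(1+|z|)^q$.
\end{proof}

The next construction is a Moreau--Yosida regularization, which is known to preserve the constant $K$ \cite[Proposition 2.3]{GM}. We only need a one-sided bound on its gap.

\begin{lemma}[Regularization]\label{reg}
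Let $F$ be $K$-q.\,u.\,c.\ and $\eps,T>0$. There is a strongly elliptic $K$-q.\,u.\,c.\ function $G$ such that $\Gamma_G(z,\xi)\le\Gamma_F(z,\xi)+\eps$ for $|z|,|\xi|\le T$.
\end{lemma}

\begin{proof}
For $\delta>0$ let
\[
H=F*\rho_\delta+\frac\delta2\,|\cdot|^2,\qquad G=\Big(H^*+\frac\delta2\,|\cdot|^2\Big)^*.
\]
Using \eqref{inv} twice, we see that $G$ is smooth and that each value of $D^2G$ has the form $(P^{-1}+\delta I)^{-1}$, where $P$ is a value of $D^2H$. By \eqref{moll}, $P\in\CK$ and $P\ge\delta I$. Hence $D^2G\in\CK$ and $(\delta+\delta^{-1})^{-1}I\le D^2G\le\delta^{-1}I$.

Conjugation reverses inequalities, and $H\ge F$ by Jensen's inequality. Thus
\[
G\le H^{**}=H,\qquad G^*=H^*+\frac\delta2\,|\cdot|^2\le F^*+\frac\delta2\,|\cdot|^2.
\]
As $H\to F$ locally uniformly for $\delta\to0$, any small $\delta$ will do.
\end{proof}

\section{Regularity of the stress field}

\subsection{The strongly elliptic setting}\label{smooth}
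We begin with the a priori estimate.

\begin{proposition}\label{apriori}
Let $G$ be strongly elliptic and $K$-q.\,u.\,c., let $v\in W^{1,2}(B_{2R})$, and suppose that $W=DG(Dv)$ satisfies $\Div W=g\in L^2(B_{2R})$. Then, for every $\theta\in(0,1]$,
\[
\|W\|_{W^{1,2}(B_R)}\le C(K,N,R,\theta)\,\Big(\|g\|_{L^2(B_{2R})}+\|W\|_{L^\theta(B_{2R})}\Big).
\]
\end{proposition}

\begin{proof}
Since $v\in W^{2,2}_{\rm loc}$, we have $W\in W^{1,2}_{\rm loc}$ and $DW=P\,S$, where $P=D^2G(Dv)\in\CK$ and $S=D^2v$ is symmetric. In an orthonormal basis of eigenvectors of $P$, with eigenvalues $\lambda_i$,
\begin{equation}\label{trace}
\Tr(DW\,DW)=\sum_{i,j}\lambda_i\,\lambda_j\,S_{ij}^2\ge\frac1K\sum_{i,j}\lambda_i^2\,S_{ij}^2=\frac1K\,|DW|_2^2.
\end{equation}
Every compactly supported field $Y\in W^{1,2}(\R^N;\R^N)$ satisfies $\int\Tr(DY\,DY)=\int(\Div Y)^2$, by two integrations by parts and density. For $Y=\zeta\,W$ with $\zeta\in C^1_c(B_{2R})$, the terms $(W,D\zeta)^2$ cancel and this identity reads
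\[
\int\zeta^2\,\Tr(DW\,DW)\,dx=\int\zeta^2g^2\,dx+2\int\zeta\,\big(g\,W-DW\,W,\,D\zeta\big)\,dx.
\]
By \eqref{trace} and Young's inequality,
\begin{equation}\label{cacc}
\|DY\|_2\le\|\zeta\,DW\|_2+\big\||W|\,D\zeta\big\|_2\le C(K)\,\Big(\|\zeta\,g\|_2+\big\||W|\,D\zeta\big\|_2\Big).
\end{equation}

Fix $\eta\in C^\infty_c(B_{2R};[0,1])$ with $\eta=1$ on $B_R$ and $|D\eta|\le2/R$, and take $\zeta=\eta^k$, where
\[
k=1+N\Big(\frac2\theta-1\Big),\qquad s=\frac{2N}{N-1},\qquad\text{so that}\qquad\frac{1-1/k}{s}+\frac{1/k}{\theta}=\frac12.
\]
Then $|W|\,|D\zeta|\le C\,|Y|^{1-1/k}\,|W|^{1/k}$. By \eqref{cacc}, H\"older's inequality and the Sobolev inequality $\|Y\|_s\le C\,\|DY\|_2$,
\[
\|DY\|_2\le C\,\|g\|_{L^2(B_{2R})}+C\,\|DY\|_2^{1-1/k}\,\|W\|_{L^\theta(B_{2R})}^{1/k}.
\]
We absorb $\|DY\|_2$ by Young's inequality. The conclusion follows from Poincar\'e's inequality, since $Y=W$ on $B_R$.
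\end{proof}

The following comparison lemma is the heart of the approximation.

\begin{lemma}\label{comparison}
Let $G$ be strongly elliptic, $B$ a ball, $w\in C^1(\overline B)$ and $Z\in C^0(\overline B;\R^N)$. There is $v\in W^{1,2}(B)$ such that $W=DG(Dv)$ satisfies $\Div W=\Div Z$ in $B$ and, for every $t>0$,
\[
t\int_B|W-Z|\,dx\le\int_B\max_{|h|\le t}\Gamma_G(Dw+h,Z)\,dx.
\]
\end{lemma}

\begin{proof}
By the direct method, $\int_BG(Dv)-(Z,Dv)\,dx$ has a minimizer $v$ in $w+W^{1,2}_0(B)$, and
\begin{equation}\label{orth}
\int_B(W-Z,D\psi)\,dx=0\qquad\forall\,\psi\in W^{1,2}_0(B).
\end{equation}
By convexity and the definition of $G^*$, for all $z\in\R^N$,
\[
(W-Z,z-Dv)\le G(z)-G(Dv)-(Z,z-Dv)\le\Gamma_G(z,Z).
\]
Take $z=Dw+h$ and maximize over $|h|\le t$ to get, a.\,e.\ in $B$,
\[
t\,|W-Z|+(W-Z,Dw-Dv)\le\max_{|h|\le t}\Gamma_G(Dw+h,Z).
\]
The second term has zero integral by \eqref{orth}.
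\end{proof}

\subsection{Local minimizers}\label{locmin}

\begin{proof}[Proof of Theorem \ref{main}]
We proceed in four steps.

\medskip
\noindent\emph{Step 1} (The equation)\\
Since $F^*(V)=(V,Du)-F(Du)$, inequality \eqref{g1} shows that
\begin{equation}\label{integr}
|V|,\quad F^*(V),\quad M(|Du|+1)\quad\text{belong to $L^1_{\rm loc}(\Omega)$}.
\end{equation}
Let $\varphi$ be as in \eqref{defmin}, with $|D\varphi|\le1$. By convexity, for $0<|t|\le1$,
\[
\left|\frac{F(Du+t\,D\varphi)-F(Du)}{t}\right|\le M(|Du|+1)-F(Du).
\]
We may thus replace $\varphi$ by $t\,\varphi$ in \eqref{defmin} and differentiate under the integral sign at $t=0$, obtaining $\int(V,D\varphi)+f\,\varphi\,dx=0$. Hence $\Div V=f$ in the sense of distributions on every ball $B\Subset\Omega$, and therefore in $\Omega$.

\medskip
\noindent\emph{Step 2} (The approximate stress fields)\\
Fix $B=B_{2R}\Subset\Omega$. For large $n$ let $u_n$, $V_n$, $f_n$ be the convolutions of $u$, $V$, $f$ with $\rho_{1/n}$. They are smooth on $\overline B$ and $\Div V_n=f_n$ there. Let $G_n$ be given by Lemma \ref{reg} with $\eps=1/n$ and $T=1+\max_{\overline B}(|Du_n|+|V_n|)$. Lemma \ref{comparison}, applied to $G_n$, $u_n$ and $V_n$, provides $W_n=DG_n(Dv_n)$ with $\Div W_n=f_n$ and
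\begin{equation}\label{gapn}
t\int_B|W_n-V_n|\,dx\le\int_B\gamma_t(Du_n,V_n)\,dx+\frac{|B|}{n}\qquad\forall\,t\in(0,1],
\end{equation}
where $\gamma_t$ is the continuous function
\[
\gamma_t(z,\xi)=\max_{|h|\le t}\Gamma_F(z+h,\xi).
\]

\medskip
\noindent\emph{Step 3} (Convergence of $W_n$ to $V$ in $L^1(B)$)\\
From $-(z+h,\xi)\le F(-z-h)+F^*(\xi)$ we get, for $t\le 1$,
\[
0\le\gamma_t(z,\xi)\le\Phi(z,\xi):=2\,M(|z|+1)+2\,F^*(\xi).
\]
The function $M(r)=\max_{|e|\le1}F(r\,e)$ is convex and non-decreasing, so $\Phi$ is convex. By Jensen's inequality,
\[
0\le\gamma_t(Du_n,V_n)\le\Phi(Du,V)*\rho_{1/n},
\]
and the right-hand side converges in $L^1(B)$ by \eqref{integr}. Thus, for fixed $t$, the functions $\gamma_t(Du_n,V_n)$ are equi-integrable, and they converge a.\,e.\ to $\gamma_t(Du,V)$. Since $V_n\to V$ in $L^1(B)$, Vitali's theorem and \eqref{gapn} give
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\int_B|W_n-V|\,dx\le\int_B\frac{\gamma_t(Du,V)}{t}\,dx.
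\end{equation}
Now $V=DF(Du)$, so
\[
\gamma_t(Du,V)=\max_{|h|\le t}\big\{F(Du+h)-F(Du)-(DF(Du),h)\big\}.
\]
Hence the last integrand in \eqref{limsup} tends to $0$ pointwise as $t\to0$. By convexity it is at most $\gamma_1(Du,V)\le\Phi(Du,V)\in L^1(B)$. Dominated convergence proves that $W_n\to V$ in $L^1(B)$.

\medskip
\noindent\emph{Step 4} (The estimates)\\
For $\theta\in(0,1]$, Proposition \ref{apriori} gives
\[
\|W_n\|_{W^{1,2}(B_R)}\le C(K,N,R,\theta)\,\Big(\|f_n\|_{L^2(B)}+\|W_n\|_{L^\theta(B)}\Big).
\]
We have $f_n\to f$ in $L^2(B)$ and, by Step 3, $\|W_n\|_{L^\theta(B)}\to\|V\|_{L^\theta(B)}$. So $(W_n)$ is bounded in $W^{1,2}(B_R)$, its limit $V$ belongs to this space, and \eqref{est1} follows by lower semicontinuity. The range $1<\theta\le2$ follows from the case $\theta=1$ by H\"older's inequality. Finally, \eqref{g2} and H\"older's inequality give
\[
\|V\|_{L^1(B)}\le C\,\Big(1+\|F(Du)\|_{L^1(B)}^{K/(K+1)}\Big),
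\]
which turns \eqref{est1} with $\theta=1$ into \eqref{est2}.
\end{proof}

\subsection{Examples}\label{examples}

\begin{example}[On the form of \eqref{est2}]\label{ex}
Affine functions are local minimizers for $f=0$, and they suffice to test the estimate. Let $\tau>0$ be large.

The integrand $F(z)=|z|^{K+1}$ is $K$-q.\,u.\,c., and $u=\tau\,x_1$ has $|V|=(K+1)\,\tau^K$ and $F(Du)=\tau^{K+1}$. So the exponent $K/(K+1)$ cannot be lowered.

The integrand $F(z)=\tau^2|z|^2$ is $1$-q.\,u.\,c., and $u=x_1/\tau$ has $|V|=2\,\tau$ and $F(Du)=1$. So no bound of $V$ in terms of $f$ and $F(Du)$ can hold with a constant depending only on $K$, $N$ and $R$. Such a constant is available once $F$ is normalized by requiring that $F(0)=0$, $DF(0)=0$, and that $F$ has mean $1$ on the unit sphere. Indeed, in that case $F=F_0$ and $\phi(1)=1$ in \eqref{radial}, and the constant of Proposition \ref{growth} depends only on $K$.
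\end{example}

\end{document}
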